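# Optimal error bounds for the Complex Absorbing Potential Method

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the narrow resonances $z$ of a semiclassical black box Hamiltonian $P(h)$ and the eigenvalues $w$ of $P(h)-\mathrm iW$ can be paired, with multiplicities, so that $|z-w|\le K\sqrt{\Gamma(z)\Gamma(w)}$. Here $\Gamma$ is the width plus a term which is exponentially small if $W$ is supported where $P(h)=-h^2\Delta$. The factor $K$ is $O(h^{-n^\sharp-1/2})$ for bounded $W$ and $o(h^{-n^\sharp}/\log(1/h))$ for smooth $W$. The first bound is optimal up to a logarithm, and the second is optimal. For smooth $W$, clusters of bounded size are reproduced with relative error $O(h^\infty)$, while for large clusters even the absolute error need not be $O(h^\infty)$.

## 1 Introduction

Our aim is to determine how accurately the *Complex Absorbing Potential* (CAP) method reproduces narrow resonances. Let $P(h)=-h^2\Delta+V$ with $V$ compactly supported, or let $P(h)$ be a more general black box Hamiltonian. Its resonances are the poles of the resolvent continued across the positive real axis, see [DZ]. In the CAP method, which comes from chemistry [SM], [RM], one computes instead the eigenvalues of $Q(h)=P(h)-\mathrm iW$, where $W$ absorbs waves away from the interaction region.

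For fixed $h$ and $W=\varepsilon|x|^2$, the eigenvalues converge to the resonances as $\varepsilon\to0$, see [Z], [X]. We keep $W$ fixed and let $h\to0$. The best result known to us in this regime is due to Stefanov [St2]; Kungsman and Melgaard extended it to systems and to Dirac operators [KM1], [KM2]. It says that in a strip of width $c(h)=O(h^M)$, $M\gg1$, the two sets agree up to $h^{-C}\sqrt{c(h)}$ and an additive error. When multiplicities are counted, the additive error is at best $\exp(-h^{-2/3+\varepsilon})$, and Stefanov asked whether some choice of $W$ gives $e^{-C/h}$.

We replace $\sqrt{c(h)}$ by $c(h)$, pair the two sets at all scales at once, and find the best power of $h$ in the estimate. We also answer Stefanov's question: every admissible $W$ supported in the free region gives $e^{-C/h}$. One might hope for more when $W$ is smooth, since it then reflects only $O(h^\infty)$ of a wave. We show that in general resonances and eigenvalues do not agree modulo $O(h^\infty)$, in any strip of polynomial width.

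Several ideas in the proof are borrowed. The maximum principle is used as in Tang and Zworski [TZ], and poles are removed by orthogonality as in [St1]. Combining Hall's marriage theorem with a bound for a Sylvester equation goes back to Bhatia, Davis and McIntosh [BDM]. Hyperbolic matching of matrix eigenvalues was studied by Szehr and Müller-Hermes [SzM], for perturbations small in norm. The main new estimate is Lemma 4.

## 2 Main results

We use the setting of [St2]. Let $0<R_0<R_0'$. Let $P_0(h)$ be a formally self-adjoint, classically elliptic semiclassical differential operator of second order, with smooth coefficients and symbol $p_0$, equal to $-h^2\Delta$ for $|x|\ge R_0'$. Let $P=P(h)$ be a black box operator equal to $P_0(h)$ for $|x|>R_0$, with counting exponent $n^\sharp\ge n$, see section 3. For Schrödinger operators, $n^\sharp=n$. The parameter $h$ runs over a set accumulating at $0$.

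The potential $W\in L^\infty$ is independent of $h$ and satisfies
$$
\operatorname{Re}W\ge0,\quad \operatorname{supp}W\subset\{|x|\ge R_1\},\quad \operatorname{Re}W\ge\delta_0>0\ \text{ for }|x|>R_2,\quad |\operatorname{Im}W|\le C(\operatorname{Re}W)^{1/2},\tag{1}
$$
where $R_0<R_1<R_2$ and $R_2>R_0'$. The operator $Q=P-\mathrm iW$ acts either on the whole space, or on $B(0,R)$, $R>R_2$, with Dirichlet conditions. Fix $0<a_0<b_0$. We assume one of the following.

**(A)** $R_0'<R_1$.

**(B)** $R_1\le R_0'$, and every trajectory of $p_0$ with energy in $[a_0,b_0]$ starting over $\operatorname{supp}W$ escapes to infinity, in at least one time direction, without meeting $\overline{B(0,R_0)}$.

Condition (B) is the non-trapping assumption of [St2], with the avoidance of the black box, which propagation of singularities requires, made explicit. We call $W$ *regular* if (A) holds, $W\in C^\infty$, and $|\operatorname{Im}W|\le C\operatorname{Re}W$.

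In case (A) set
$$
\eta=e^{-\gamma/h},\qquad \gamma=\tfrac1{60}\big(a_0(R_1-R_0')^3/R_1\big)^{1/2}.\tag{2}
$$
In case (B), $\eta$ is the function given by Lemma 1, with $e^{-C/h}\le\eta=O(h^\infty)$. Put
$$\Gamma(z)=\eta-\operatorname{Im}z.$$
Resonances and eigenvalues are always listed with their algebraic multiplicities. We call the two lists *the two spectra*.

**Theorem 1** *There are $c,C>0$ such that for $h\ll1$ there is a bijection between a part of $\operatorname{Res}P$ and a part of $\operatorname{Spec}Q$ with the following properties. Each part contains all points of its spectrum in the region*
$$
a_0\le\operatorname{Re}z\le b_0,\qquad \Gamma(z)\le c\,h^{2n^\sharp+1}/\log(1/h),\tag{3}
$$
*and corresponding points satisfy*
$$
|z-w|\le K\sqrt{\Gamma(z)\Gamma(w)}\tag{4}
$$
*with $K=Ch^{-n^\sharp-1/2}$. If $W$ is regular, there is $\varepsilon(h)=O(h^\infty)$ such that one can take*
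$$K=Ch^{-n^\sharp}/\log(1/\varepsilon(h))=o\big(h^{-n^\sharp}/\log(1/h)\big).$$

Since $|\Gamma(z)-\Gamma(w)|\le|z-w|$, estimate (4) implies
$$
|z-w|\le(K^2+1)\min(\Gamma(z),\Gamma(w)).\tag{5}
$$
Let $\Omega$ be a box of height $c(h)$ in (3), and let $\Omega_+$ be its neighborhood of radius $Ch^{-2n^\sharp-1}(c(h)+\eta)$. Then the counting functions satisfy
$$N_P(\Omega)\le N_Q(\Omega_+),\qquad N_Q(\Omega)\le N_P(\Omega_+),$$
with no lower bound on $c(h)$. This should be compared with [St2, Theorem 2]. Up to the logarithm, (3) is the whole region where (5), with $K=Ch^{-n^\sharp-1/2}$, forces $|z-w|\ll1$.

If multiplicities are ignored, $K$ improves to its square root.

**Theorem 2** *Let $z$ belong to one of the two spectra, with $a_0\le\operatorname{Re}z\le b_0$ and $\Gamma(z)\le ch^{n^\sharp+1}/\log(1/h)$. For $h\ll1$, the other spectrum contains a point $w$ satisfying (4) with $K^2=Ch^{-n^\sharp-1}$. If $W$ is regular, one can take $K^2=Ch^{-n^\sharp}/\log(1/\varepsilon(h))$.*

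For small clusters, the error is much smaller than the width.

**Theorem 3** *Let $W$ be regular and fix $m\ge1$. Let $z_0$ belong to one of the two spectra, with $a_0+h\le\operatorname{Re}z_0\le b_0-h$ and $\Gamma(z_0)\le h^{4n^\sharp+2}$. Assume that this spectrum has at most $m$ points in the disk $|z-z_0|\le h^{-4n^\sharp}\Gamma(z_0)$. Then for $h\ll1$ its points $z$ with $|z-z_0|\le\Gamma(z_0)/2$ can be mapped injectively to points $w$ of the other spectrum, with*
$$|z-w|\le C\varepsilon(h)^{1/(2m+1)}\Gamma(z_0)=O(h^\infty)\Gamma(z_0).$$

**Remark.** For $P=-h^2\Delta+V$, $V\in C_0^\infty$, Burq [B] proved that resonances near $[a_0,b_0]$ satisfy $-\operatorname{Im}z\ge e^{-C/h}$. By (2), $\Gamma(z)\le2|\operatorname{Im}z|$ once $R_1$ is large. Theorem 3 then gives $\operatorname{Im}w=(1+O(h^\infty))\operatorname{Im}z$, even for exponentially small widths.

Our last result shows that Theorems 1 and 2 are optimal.

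**Theorem 4** *Let $n=1$, $n^\sharp\ge1$, $M\ge3n^\sharp+12$, and $[a_0,b_0]=[1/2,2]$.*

*(a) There are $W$ satisfying (1) and (A), a sequence $h\to0$, and two families of black box operators with the following properties. For the first, Theorem 1 fails with $K=ch^{-n^\sharp-1/2}/\log(1/h)$. For the second, Theorem 2 fails with $K^2=ch^{-n^\sharp-1}/\log^2(1/h)$.*

*(b) Let $\nu(h)\to\infty$, $\nu(h)\le\log(1/h)$. There is a real regular $W$ for which the same holds with $K$, respectively $K^2$, equal to $ch^{-n^\sharp}/(\nu(h)\log(1/h))$. For the second family, $Q$ has an eigenvalue with imaginary part $-2h^M$ at distance at least $h^M$ from all resonances.*

**Remark.** The operators in Theorem 4 describe a string attached to $O(h^{-n^\sharp})$ oscillators whose parameters depend on $h$. We do not know whether the last statement of (b) can occur, for large $M$, when $P=-h^2\Delta+V$ with a fixed $V\in C_0^\infty$.

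## 3 Black box assumptions

As in [SjZ], [St2, section 3], $P$ is self-adjoint on $\mathcal H=\mathcal H_{R_0}\oplus L^2(\mathbf R^n\setminus B(0,R_0))$ and bounded below uniformly in $h$. Its domain $\mathcal D$ restricts to $H^2$ outside the black box, and $\mathbf 1_{B(0,R_0)}(P+\mathrm i)^{-1}$ is compact. The reference operator obtained by placing the black box in a large torus has $O((\lambda/h^2)^{n^\sharp/2})$ eigenvalues in $[-\lambda,\lambda]$, $\lambda\ge1$. We allow $\mathcal H_{R_0}$ and $\mathcal D$ to depend on $h$; this does not affect the proofs of the facts quoted below.

Fix a small $\delta>0$, and put $I_j=[a_0-j\delta,b_0+j\delta]$ and $\Omega_0=I_3+\mathrm i[-3\delta,3\delta]$. Let $\mathcal R_P(\zeta)$ be the continued resolvent of $P$, and $\mathcal R_Q(\zeta)=(Q-\zeta)^{-1}$. Both have norm at most $1/\operatorname{Im}\zeta$ for $\operatorname{Im}\zeta>0$. By [St2, (15), (16), Propositions 1–4], both are meromorphic near $\Omega_0$ with poles of finite rank, and the lists $\Lambda_P,\Lambda_Q$ of their poles in $\Omega_0$ satisfy
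$$
|\Lambda_P|,\ |\Lambda_Q|\le N:=C_0h^{-n^\sharp}.\tag{6}
$$
Moreover, for any fixed compactly supported cutoff $\psi$,
$$
\|\psi\mathcal R_P(\zeta)\psi\|,\ \|\mathcal R_Q(\zeta)\|\le e^{N'},\qquad N':=C_1h^{-n^\sharp}\log(1/h),\tag{7}
$$
if $\zeta\in\Omega_0$ is at distance at least $h^{n^\sharp+1}$ from the respective poles. Note that $1/\eta\le e^{N'}$ for $h\ll1$.

Let $X$ be $P$ or $Q$. The range $M_z$ of the residue of $\mathcal R_X$ at a pole $z$ has dimension equal to the multiplicity. It is invariant under $X$, the operator $X-z$ is nilpotent on it, and it contains the ranges of all polar Laurent coefficients. For $u\in M_z$, the function $(X|_{M_z}-\zeta)^{-1}u$ is the principal part at $z$ of $\mathcal R_X(\zeta)v$ for some compactly supported $v$. See [DZ, Chapter 4].

We write $\mathcal R_P^0$, $\mathcal R_Q^0$ for the corresponding resolvents when $P$ is replaced by $-h^2\Delta$. Recall that $\mathcal R_P^0(\zeta):L^2_{\rm comp}\to H^2_{h,\rm loc}$ is $O(h^{-1})$ on $I_3+\mathrm i[-h,h]$, where $H^s_h$ are the semiclassical Sobolev spaces.

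Choose $R_0'<R'<\rho<R_2<R''$, with $R''<R$ in the Dirichlet case. In case (A), take $R'=(R_0'+R_1)/2$ and $\rho<R_1$. Choose smooth cutoffs as follows: $\chi_0,\chi_1$ equal $1$ near $\overline{B(0,R')}$ and are supported in $B(0,\rho)$, with $\chi_1=1$ near $\operatorname{supp}\chi_0$; and $\chi$ equals $1$ near $\overline{B(0,R_2)}$ and is supported in $B(0,R'')$. Set
$$
\mathcal A=\{R'<|x|<R''\},\quad \mathcal A_W=\mathcal A\cup(\operatorname{supp}W\cap B(0,R'')),\quad Tu=(u|_{\mathcal A_W},h\nabla u|_{\mathcal A}),
$$
and $\mathbf 1_\rho=\mathbf 1_{B(0,\rho)}$, $\omega=(\operatorname{Re}W)^{1/2}$, $D_\pm=[P,\chi]\pm\mathrm iW\chi$. Then
$$
(Q-\zeta)\chi=\chi(P-\zeta)+D_-,\qquad (P-\zeta)\chi=\chi(Q-\zeta)+D_+.\tag{8}
$$
By (1) and elliptic estimates in $|x|>R_2$, for bounded $\zeta$,
$$
\|\omega^{-1}D_-u\|\le C\|Tu\|,\qquad \|D_+u\|\le C\big(\|\omega u\|+\|(Q-\zeta)u\|\big).\tag{9}
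$$
Here $\omega^{-1}D_-u$ is set to $0$ where $\omega=0$.

## 4 Properties of $P$ and $Q$ outside the black box

The first lemma is in the spirit of [B], [CV]. For the role of the centrifugal barrier, see [DJ].

**Lemma 1** *In case (A), and for a suitable $\eta$ in case (B), the following holds. If $E\in I_3$, $u\in\mathcal D$ and $f=(P-E)u$, then*
$$
h\|Tu\|^2\le C(\|f\|+\eta\|u\|)(\|u\|+\|f\|).\tag{10}
$$
*In case (A), if $u$ is supported in $B(0,R'')$, then*
$$
h\|Tu\|\le C(\|f\|+\eta\|u\|).\tag{11}
$$

*Proof:* Put $d=(R'-R_0')/6$, $r_j=R_0'+jd$, $\beta^2=a_0d/(2R')$, and $\eta_0=e^{-\beta d/h}$. In case (A), $\eta_0\le\eta$. Expand $r^{(n-1)/2}u$ in spherical harmonics for $r=|x|>R_0'$. Each component satisfies
$$-h^2v''+(\mu r^{-2}-E)v=g,\qquad \mu\ge-h^2/4,$$
where $g$ is the corresponding component of $r^{(n-1)/2}f$. The function $\mathcal E=|hv'|^2+(E-\mu r^{-2})|v|^2$ tends to $0$ at infinity, and
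$$
\mathcal E'=2\mu r^{-3}|v|^2-2\operatorname{Re}(g\bar v').\tag{12}
$$
Let $J=(r_5,R''+1)$.

Suppose that $\mu\le Er_4^2$. For $r\ge r_5$, $\mathcal E$ is comparable to $|v|^2+|hv'|^2$, and $\mathcal E'\ge-Cr^{-3}\mathcal E-2|gv'|$. Gronwall's inequality, applied from infinity, gives
$$h\|v\|^2_{H^1_h(J)}\le C\|g\|\,\|hv'\|_{L^2(r_5,\infty)}.$$

Suppose that $\mu>Er_4^2$. Then $\mu r^{-2}-E\ge2\beta^2$ on $(r_0,r_3)$. On this interval let $\psi=\eta_0(e^{\beta\min(r-r_0,\,d,\,r_3-r)/h}-1)$. We have $|h\psi'|^2\le\frac32\beta^2\psi^2+3\beta^2\eta_0^2$, and
$$\int|h(\psi v)'|^2+(\mu r^{-2}-E)|\psi v|^2=\operatorname{Re}\int\psi^2g\bar v+\int|h\psi'|^2|v|^2 .$$
Hence $\|v\|_{H^1_h(r_1,r_2)}\le C(\|g\|+\eta_0\|v\|)$. Multiply $v$ by a fixed cutoff which is $0$ for $r\le r_1$ and $1$ for $r\ge r_2$. The product $\tilde v$ solves the same equation with a right-hand side $\tilde g$ such that $\|\tilde g\|\le C(\|g\|+\eta_0\|v\|)$. Integrating (12) for $\tilde v$, and using $\mu\ge1/C$, we get
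$$h\|\tilde v\|^2_{L^2(r_1,R''+1)}\le C\|\tilde g\|\,\|h\tilde v'\|\le C\|\tilde g\|(\|\tilde v\|+\|\tilde g\|).$$

Sum over the components and use elliptic estimates for the gradient. This proves (10) for the $H^1_h(\mathcal A)$ norm, with $\eta_0$ in place of $\eta$. If $u$ is supported in $B(0,R'')$, the norms of $hv'$ and $\tilde v$ on the right can be absorbed before summing, which gives (11). In case (A) we are done, since $\mathcal A_W=\mathcal A$.

In case (B), by compactness and for $\delta$ small, every point over $\mathcal A_W\setminus\mathcal A$ with energy in $I_3$ reaches $\mathcal A$ in bounded time, staying outside a fixed neighborhood of $\overline{B(0,R_0)}$. Cut $u$ off inside that neighborhood. Duhamel's formula and Egorov's theorem for $P_0$, together with the elliptic estimate away from $p_0=E$, give
$$\|u\|_{L^2(\mathcal A_W)}\le C\|u\|_{L^2(\mathcal A)}+Ch^{-1}\|f\|+\eta_1\|u\|,\qquad \eta_1=O(h^\infty).$$
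This proves (10), with $\eta=\eta_0+\eta_1$, when $\|f\|\le h\|u\|$. Otherwise (10) follows from $\|Tu\|\le C(\|u\|+\|f\|)$. $\square$

**Lemma 2** *Let $0<y\le1$ and $\zeta=E+\mathrm iy$. With the norms on the left taken in $L^2(I_2,dE)$,*
$$
\|T(P-E\mp\mathrm iy)^{-1}v\|_{L^2}\le Ch^{-1/2}(1+\eta/y)^{1/2}\|v\|,\tag{13}
$$
$$
\|\omega\mathcal R_Q(\zeta)v\|_{L^2}+\|D_+\mathcal R_Q(\zeta)v\|_{L^2}\le C\|v\|.\tag{14}
$$
*In case (A), for $y\ge\eta$,*
$$
\|T\chi\mathcal R_Q(\zeta)v\|_{L^2}\le Ch^{-1}\|v\|.\tag{15}
$$
*The bounds for $\omega\mathcal R_Q$ and $T\chi\mathcal R_Q$ also hold with $\mathcal R_Q(\zeta)^*$ in place of $\mathcal R_Q(\zeta)$.*

*Proof:* We use Kato's argument [K]. By (10),
$$\|T(P-\zeta)^{-1}\|^2\le C(1+\eta/y)/(hy),\qquad E\in I_3.$$
For $T_1=T\mathbf 1_{I_3}(P)$ this holds for all real $E$, by comparison with the nearest point of $I_3$. The functions $F_\pm(E)=T_1(P-E\mp\mathrm iy)^{-1}v$ are orthogonal in $L^2(\mathbf R)$, being Fourier transforms of functions supported on opposite half-lines. Also $F_+-F_-=2\mathrm iy\,T_1(P-\zeta)^{-1}(P-\bar\zeta)^{-1}v$. Therefore
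$$\|F_+\|_{L^2}^2+\|F_-\|_{L^2}^2\le4\pi y\sup_E\|T_1(P-\zeta)^{-1}\|^2\|v\|^2 .$$
The contribution of $T-T_1$ is bounded by $C\|v\|$ for $E\in I_2$. This proves (13).

Since $\frac d{dt}\|e^{-\mathrm itQ}v\|^2=-2\|\omega e^{-\mathrm itQ}v\|^2$, Plancherel's theorem bounds the first term of (14), and then (9) bounds the second. For (15), apply (11) to $\chi u$ with $u=\mathcal R_Q(\zeta)v$. We have $(P-E)\chi u=\chi v+\mathrm iy\chi u+D_+u$ and $\eta\|u\|\le y\|u\|\le\|v\|$, so (14) applies. The same proofs work for $Q^*$. $\square$

**Lemma 3** *There is $c>0$ such that $\|\mathcal R_Q^0(\zeta)\|\le Ch^{-2}$ on $I_3+\mathrm i[-ch^2,ch^2]$. If $W$ is regular, then on this set*
$$
\mathcal R_Q^0(\zeta)-\mathcal R_P^0(\zeta)=O(h^\infty):\ L^2(B(0,\rho))\to H^1_h(B(0,\rho)).\tag{16}
$$

*Proof:* Let $f=(-h^2\Delta-\mathrm iW-E)u$ with $E\in I_3$. Then $\|\omega u\|^2\le\|f\|\|u\|$ and $\chi u=\mathcal R_P^0(E)(\chi f+D_+u)$. Thus $\|u\|\le Ch^{-1}(\|f\|+\|\omega u\|)$, and so $\|u\|\le Ch^{-2}\|f\|$. The spectrum near $E$ consists of eigenvalues, so $E$ is in the resolvent set. A Neumann series proves the first claim.

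For (16) we argue as in [DV]. Let $v$ be normalized and supported in $B(0,\rho)$. The function $e=\chi\mathcal R_P^0v-\mathcal R_Q^0v$ is polynomially bounded, and
$$(-h^2\Delta-\mathrm iW-\zeta)e=D_-\mathcal R_P^0v.$$
The right-hand side is supported in $|x|\ge R_1$. There the kernel of $\mathcal R_P^0$ is $e^{\mathrm i\sqrt\zeta|x-y|/h}$ times a symbol, so the semiclassical wave front set of the right-hand side lies in $\{|x|\ge R_1,\ x\cdot\xi>0\}$.

Follow backwards a bicharacteristic of $|\xi|^2+\operatorname{Im}W$ from a characteristic point over $B(0,R_1)$. Regularity implies $dW=0$ on $\{W=0\}$, so the curve is a straight line while it stays over that set. Outside $B(0,R_1)$ this line has $x\cdot\xi<0$. The curve therefore reaches a point where $W\neq0$, and where the operator is elliptic, without meeting the wave front set of the right-hand side. The imaginary part of the symbol is non-positive, so regularity propagates forward [DZ, Theorem E.47]. Together with elliptic regularity, this gives $e=O(h^\infty)$ in $H^1_h(B(0,\rho))$. $\square$

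## 5 An estimate for residues

In this section we translate the plane so that the line $\operatorname{Im}\zeta=\eta$ becomes the real axis. Thus $\Gamma(z)=-\operatorname{Im}z>0$.

For a list $S=(z_1,\dots,z_m)$, put $\Gamma_j=\Gamma(z_j)$ and $\sigma=\sum\Gamma_j$. Let $\mathcal V_S$ be the space of functions $p(\zeta)/\prod(\zeta-z_j)$, where $p$ is a polynomial of degree less than $m$, possibly with coefficients in a Hilbert space $\mathcal K$. We use the norm $\|g\|_*^2=\pi^{-1}\int_{\mathbf R}\|g\|^2$, and write $\operatorname{Res}_S$ for the sum of the residues at the points of $S$.

The Takenaka–Malmquist functions
$$e_j=\frac{\sqrt{\Gamma_j}}{\zeta-z_j}B_j,\qquad B_j=\prod_{p<j}\frac{\zeta-\bar z_p}{\zeta-z_p}=1-2\mathrm i\sum_{p<j}\sqrt{\Gamma_p}\,e_p,$$
form an orthonormal basis of the scalar space $\mathcal V_S$, and $\operatorname{Res}_Se_j=\sqrt{\Gamma_j}$. If $\operatorname{dist}(\zeta,S)\ge\sigma$, then $|B_j(\zeta)|\le e^2$. Hence, for $g\in\mathcal V_S$,
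$$
\|\operatorname{Res}_Sg\|\le\sqrt\sigma\|g\|_*,\qquad \|g(\zeta)\|^2\le C\|g\|_*^2\sum_j\frac{\Gamma_j}{|\zeta-z_j|^2}\quad\text{if }\operatorname{dist}(\zeta,S)\ge\sigma.\tag{17}
$$
In particular, if $\operatorname{Re}S\subset[a_0,b_0]$ and $\sigma$ is small, then
$$
\|g\|_*\le\|g\|_{L^2(I_2)}.\tag{18}
$$

Let $S'=(w_k)$ be a second list, disjoint from $S$, with widths $\Gamma_k'$ and basis $e_k'$. Define
$$Y_{kj}=\operatorname{Res}_S(e_k'e_j),\qquad Y=Y(S,S')=\Big(\sum|Y_{kj}|^2\Big)^{1/2},\qquad t(z,w)=\frac{\sqrt{\Gamma(z)\Gamma(w)}}{|z-w|}.$$
The number $Y$ is the Hilbert–Schmidt norm of a bilinear form, so it does not depend on the order of the lists.

**Lemma 4** *Let $t_{kj}=t(z_j,w_k)$, $s_j=\max_kt_{kj}$, and $s_k'=\max_jt_{kj}$. Then*
$$
Y\le\Big(\sum t_{kj}^2\Big)^{1/2}\prod_j(1+4s_j)\prod_k(1+4s_k').\tag{19}
$$
*If $S$ has one element, then*
$$
1+4Y^2=\prod_k(1+4t_{k1}^2).\tag{20}
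$$

*Proof:* Order both lists by non-decreasing width. Put $A_j=\prod_{p<j}(1+4s_p)$ and $A_k'=\prod_{l<k}(1+4s_l')$. We prove by induction on $j+k$ that
$$|Y_{kj}|\le t_{kj}A_jA_k'.$$
The residues of $e_k'e_j$ sum to zero, so interchanging the lists only changes signs. We may therefore assume that $\Gamma_k'\le\Gamma_j$.

Set
$$\alpha_p=\sqrt{\Gamma_k'}+2\mathrm i\sum_{p'<p}\sqrt{\Gamma_{p'}}\,Y_{kp'},\qquad \beta_p=\sum_{l<k}\sqrt{\Gamma_l'}\,Y_{lp}.$$
Multiply $e_k'e_p$ by $z_p-w_k=(\zeta-w_k)-(\zeta-z_p)$ and take residues at $S$. The formula for $B_j$ gives
$$
(z_p-w_k)Y_{kp}=\sqrt{\Gamma_p}\,\alpha_p-2\mathrm i\sqrt{\Gamma_k'}\,\beta_p.\tag{21}
$$
Consequently,
$$\alpha_{p+1}=\frac{\bar z_p-w_k}{z_p-w_k}\,\alpha_p+\frac{4\sqrt{\Gamma_p\Gamma_k'}}{z_p-w_k}\,\beta_p .$$
The first quotient has modulus $(1+4t_{kp}^2)^{1/2}$, so $|\alpha_{p+1}|\le(1+2s_p)|\alpha_p|+4s_p|\beta_p|$.

For $p\le j$, the ordering and the induction hypothesis yield
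$$|\beta_p|\le\sqrt{\Gamma_k'}\,A_p\sum_{l<k}s_l'A_l'=\tfrac14\sqrt{\Gamma_k'}\,A_p(A_k'-1).$$
It follows, successively for $p=1,\dots,j$, that $|\alpha_p|\le\frac12\sqrt{\Gamma_k'}A_p(A_k'+1)$. Insert both bounds into (21) with $p=j$, and use $\Gamma_k'\le\sqrt{\Gamma_k'\Gamma_j}$. We get
$$|Y_{kj}|\le\tfrac12t_{kj}A_j(A_k'+1)+\tfrac12t_{kj}A_j(A_k'-1)=t_{kj}A_jA_k' .$$
This proves (19).

For (20), let $B=\prod_k(\zeta-\bar w_k)/(\zeta-w_k)$. Then $Y_{k1}=\sqrt{\Gamma_1}e_k'(z_1)$, and a telescoping sum gives $4\Gamma_1\sum|e_k'(z_1)|^2=|B(z_1)|^2-1$. $\square$

We next allow one factor to be a meromorphic function which is controlled only locally.

**Lemma 5** *Let $I$ be an interval with $I_1\subset I\subset I_2$, let $d\ge\delta$, and put $\Omega=I+\mathrm i[-d,\delta]$, $\Omega_-=I+\mathrm i[-d,0]$. Let $f$ be meromorphic near $\Omega$ with values in $\mathcal K^*$, and let its poles in $\Omega$, repeated according to their orders, form a part of $S'$. Assume that*
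$$\|f\|\le e^{CN'}\ \text{ on }\partial\Omega_-,\qquad \|f(\cdot+\mathrm iy)\|_{L^2(I)}\le1\ \text{ for }0\le y\le\delta .$$
*If $\operatorname{Re}S\subset[a_0,b_0]$ and $N'\sigma\le1/2$, then for every $\mathcal K$-valued $g\in\mathcal V_S$,*
$$
|\operatorname{Res}_S(fg)|\le C\big(Y+\sqrt{N'\sigma}\big)\|g\|_* .\tag{22}
$$

*Proof:* Let $B$ be as in the preceding proof, and let $F$ be the Cauchy integral of $f|_I$. It belongs to the Hardy space $H^2$ of each half-plane, with norm $O(1)$. Define $f_2=f-F$ above the real axis and $f_2=-F$ below it. By the jump formula, $f_2$ is holomorphic in the interior of $\Omega$.

In the upper half-plane $H^2=\mathcal V_{S'}\oplus BH^2$, so $F=f_1+Bf_0$ with $f_1\in\mathcal V_{S'}$ and $f_0\in H^2$, both of norm $O(1)$. Thus
$$f=f_1+Bf_0+f_2 .$$
This identity continues $f_0$ holomorphically to the interior of $\Omega$. Expanding in the two bases, we get $|\operatorname{Res}_S(f_1g)|\le CY\|g\|_*$.

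We claim that $f_0$ and $f_2$ are $O(1)$ in $L^2(I_{1/2}+\mathrm iy)$ for $|y|\le1/N'$. Below the axis, $|1/B|\le1$ and $f_0=f/B-f_2/B-f_1/B$, where the last two terms are $O(1)$ in $H^2$. So only $f/B$ needs an argument. It is holomorphic in $\Omega_-$ and bounded there by $e^{CN'}$. The function
$$\zeta\mapsto\log\|(f/B)(\cdot+\zeta)\|_{L^2(I_{1/2})}$$
is subharmonic on $[-\delta/2,\delta/2]+\mathrm i[-\delta,0]$. It is at most $CN'$ there, and non-positive on the upper side. By the two constants theorem, its value at $-\mathrm iy$ is at most $CN'y$. This proves the claim.

Integrate over a rectangle around $S$ with horizontal sides on $\operatorname{Im}\zeta=\pm1/N'$. Choose the vertical sides, by averaging, at distance at least $\delta/4$ from $[a_0,b_0]$ and so that $f_0,f_2$ are $O(1)$ in $L^2$ on them. By (17),
$$|\operatorname{Res}_S(f_0\tilde g)|+|\operatorname{Res}_S(f_2\tilde g)|\le C\sqrt{N'\sigma}\,\|\tilde g\|_*,\qquad\tilde g\in\mathcal V_S .$$

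Finally, write $Bg=\tilde g+g'$ with $\tilde g\in\mathcal V_S$ and $g'\in\mathcal V_{S'}$. Then $\operatorname{Res}_S(f_0Bg)=\operatorname{Res}_S(f_0\tilde g)$. On the real axis, $\psi\mapsto\overline{\psi/B}$ is an isometry of $\mathcal V_{S'}$ onto itself, and
$$\frac1\pi\int_{\mathbf R}(\psi/B)\,g'=-2\mathrm i\operatorname{Res}_{S'}(\psi g)=2\mathrm i\operatorname{Res}_S(\psi g).$$
Hence $\|g'\|_*\le2Y\|g\|_*$ and $\|\tilde g\|_*\le(1+2Y)\|g\|_*$. This proves (22). $\square$

## 6 Proof of Theorems 1, 2 and 3

We return to the original coordinates, so $\|\cdot\|_*$ is taken on the line $\operatorname{Im}\zeta=\eta$. Let $(X,X')$ be $(P,Q)$ or $(Q,P)$. Let $S$ be a part of the list $\Lambda_X$ such that
$$
\operatorname{Re}S\subset[a_0,b_0],\qquad \sigma=\sum_{z\in S}\Gamma(z)\le c_*h^{n^\sharp+1}/\log(1/h),\tag{23}
$$
where $c_*$ is a small constant. In particular, $\sigma=o(h^2)$.

Choose an invariant subspace $M_S\subset\bigoplus M_z$ of dimension $|S|$ on which $X$ has the eigenvalues $S$. For $u\in M_S$, set $u_\zeta=(X|_{M_S}-\zeta)^{-1}u$. This function of $\zeta$ belongs to $\mathcal V_S$, and $\operatorname{Res}_Su_\zeta=-u$. The function
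$$
q(\zeta)=(1-\chi_1)u_\zeta+\mathcal R_X^0(\zeta)[P,\chi_1]u_\zeta\tag{24}
$$
has no poles at $S$. This follows from the description of $M_z$ in section 3 and the identity
$$(1-\chi_1)\mathcal R_X+\mathcal R_X^0[P,\chi_1]\mathcal R_X=\mathcal R_X^0(1-\chi_1).$$

**Lemma 6** *(a) If $X=P$, then $\|Tu_\zeta\|_*\le Ch^{-1/2}\|\mathbf 1_\rho u\|$, and $\mathbf 1_\rho u=0$ only if $u=0$.*

*(b) If $X=Q$, then $\|D_+u_\zeta\|_*\le C\|u\|$ and $\|u\|\le2\|\chi u\|$. In case (A), also $\|T\chi u_\zeta\|_*\le Ch^{-1}\|u\|$ and $\|u\|\le2\|\mathbf 1_\rho u\|$.*

*Proof:* (a) For $\operatorname{Im}\zeta>0$ we have
$$
u_\zeta=\mathcal R_P(\zeta)\big((2\chi_1-\chi_1^2)u+[P,\chi_1]q(\zeta)\big)+(1-\chi_1)q(\zeta).\tag{25}
$$
Indeed, $u_\zeta-(1-\chi_1)q$ equals $-\mathcal R_P^0[P,\chi_1]u_\zeta$ for large $|x|$, so it lies in $\mathcal D$. Applying $P-\zeta$ to it, and using $(-h^2\Delta-\zeta)q=(1-\chi_1)u$, gives (25).

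Let $\mathcal C$ be the boundary of $I_3+\mathrm i[-h,h]$. The free resolvent bound and (17) give
$$\int_{\mathcal C}\big(\|T(1-\chi_1)q\|+h^{-1}\|[P,\chi_1]q\|\big)|d\zeta'|\le C\int_{\mathcal C}\|Tu_{\zeta'}\|\,|d\zeta'|\le C\sqrt{\sigma/h}\,\|Tu_\zeta\|_* .$$
For $\zeta\in I_2+\mathrm i\eta$, write $q(\zeta)$ in (25) as a Cauchy integral over $\mathcal C$. The kernel $(\zeta'-\zeta)^{-1}$ is $O(h^{-1})$, and its $L^2$ norm in $\zeta$ is $O(h^{-1/2})$. By (18), (13) and Minkowski's inequality,
$$\|Tu_\zeta\|_*\le Ch^{-1/2}\|\mathbf 1_\rho u\|+Ch^{-1}\sqrt\sigma\,\|Tu_\zeta\|_* .$$
The last term can be absorbed.

If $\mathbf 1_\rho u=0$, then $Tu_\zeta=0$. So $(1-\chi_1)u_\zeta=q(\zeta)$ has no poles and must vanish. Hence $u=0$.

(b) Here $u_\zeta=\mathcal R_Q(\zeta)u$, so the bounds on $\|\cdot\|_*$ follow from (14), (15) and (18). By the first inequality in (17), $\|\omega u\|\le C\sqrt\sigma\|u\|$, and in case (A), $\|T\chi u\|\le Ch^{-1}\sqrt\sigma\|u\|$. Both are $o(\|u\|)$, which gives the remaining claims. $\square$

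All three theorems follow from the next statement.

**Proposition 1** *Let $S$ satisfy (23). Let $Z$ be a set of points of $\Lambda_{X'}$ whose total multiplicity is less than $|S|$, and let $S'$ be the list of the remaining points of $\Lambda_{X'}$. If $S$ and $S'$ are disjoint, then $Y(S,S')\ge c\sqrt h$. If $W$ is regular, then $Y(S,S')\ge1/\varepsilon(h)$, where $\varepsilon(h)=O(h^\infty)$ is independent of $S$ and $Z$.*

*Proof:* By counting dimensions, there is $0\ne u\in M_S$ such that $\phi=\chi u$ is orthogonal to the spaces $M_w$, $w\in Z$, of the operator $X'$. By Lemma 6, $\phi\ne0$. The functional $\langle\mathcal R_{X'}(\zeta)\,\cdot\,,\phi\rangle$ has poles in $\Omega_0$ only at $S'$. By (6), we can choose the rectangle of Lemma 5 so that (7) holds on the boundary of its lower part.

If $X=P$, put
$$f(\zeta)\psi=\langle\mathcal R_Q(\zeta)\omega\psi,\phi\rangle,\qquad g=\omega^{-1}D_-u_\zeta .$$
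If $X=Q$, put
$$f(\zeta)\psi=\langle\mathcal R_P(\zeta)\psi,\phi\rangle\ \ \text{for }\psi\in L^2(\mathcal A_W),\qquad g=D_+u_\zeta .$$
In both cases (8) gives $\langle\chi u_\zeta,\phi\rangle=\langle\mathcal R_{X'}(\zeta)\chi u,\phi\rangle+fg$. Taking residues,
$$-\|\phi\|^2=\operatorname{Res}_S(fg).$$
Consider the $L^2$ norms of $f$ on the horizontal segments with $\operatorname{Im}\zeta\ge\eta$. By Lemma 2, they are at most $C\|\phi\|$ in the first case and $Ch^{-1/2}\|\phi\|$ in the second. By (9) and Lemma 6, $\|g\|_*$ is at most $Ch^{-1/2}\|\phi\|$ and $C\|\phi\|$, respectively. Lemma 5 yields
$$1\le Ch^{-1/2}\big(Y+\sqrt{N'\sigma}\big).$$
Since $N'\sigma\le C_1c_*h$, the first claim follows if $c_*$ is small.

Now let $W$ be regular. Choose $u\neq0$ so that $\phi=\mathbf 1_\rho u$ has the same orthogonality property. Again $\phi\ne0$. Set $G=(1-\chi_0)+\mathcal R_{X'}[P,\chi_0]$. Applying $X'-\zeta$ shows that
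$$\chi_1u_\zeta=\mathcal R_{X'}\chi_1u+\mathcal R_{X'}[P,\chi_1]u_\zeta,\qquad \mathcal R_{X'}[P,\chi_1]=G\,\mathcal R^0_{X'}[P,\chi_1].$$
Put $d(\zeta)=(\mathcal R_{X'}^0-\mathcal R_X^0)[P,\chi_1]u_\zeta$. By (24) and $G(1-\chi_1)=1-\chi_1$,
$$u_\zeta=\mathcal R_{X'}\chi_1u+Gq+Gd\quad\text{in }B(0,\rho).$$
Pair this with $\phi$ and take residues. The first two terms on the right contribute nothing, so
$$-\|\phi\|^2=\operatorname{Res}_S\langle G\,d_S,\phi\rangle,$$
where $d_S\in\mathcal V_S$ is the sum of the principal parts of $d$ at $S$. We regard it as taking values in $H^1_h(B(0,\rho))$.

The difference $d-d_S$ is the Cauchy integral of $d$ over the boundary of $I_3+\mathrm i[-ch^2,ch^2]$. Hence (16), (17), (18) and Lemma 6 give $\|d_S\|_*=O(h^\infty)\|\phi\|$. Estimate the term with $1-\chi_0$ by (17). Estimate the term with $\mathcal R_{X'}[P,\chi_0]$ by Lemma 5, using (13) or (15). We obtain $1\le O(h^\infty)(1+Y)$. $\square$

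*Proof of Theorem 1:* Join $z\in\Lambda_P$ to $w\in\Lambda_Q$ if (4) holds. Let $S$ be a part of one spectrum lying in (3). By (6), it satisfies (23) if $c$ is small. Suppose that $S$ has fewer than $|S|$ neighbors, and let $Z$ be the set of these neighbors. Then $t<1/K$ on $S\times S'$, and (19) gives
$$Y\le(N/K)\,e^{8N/K}.$$
This contradicts Proposition 1 if $K=CNh^{-1/2}$ with $C$ large. For regular $W$, it does so if $K=10N/\log(1/\varepsilon)$.

By Hall's theorem, there is a matching covering the resonances in (3), and another one covering the eigenvalues in (3). By the Mendelsohn–Dulmage theorem [MD], a single matching covers both. $\square$

*Proof of Theorem 2:* We may assume that $z$ is not in the other spectrum. Take $S=(z)$ and $Z=\emptyset$. By (20), $\log(1+4Y^2)\le4N\max_wt(z,w)^2$. Now apply Proposition 1. $\square$

**Remark.** Let $w$ be an eigenvalue of $Q$ as in Theorem 2, with width $\gamma_w=-\operatorname{Im}w\le\eta$, and fix $B>0$. In the first part of the proof of Proposition 1 we may work on the line of height $y=\min(\eta,\sqrt{\gamma_w\eta}+e^{-B/h})$. Then (13) loses a factor $C\sqrt{\eta/y}$, while $\|g\|_*\le C\sqrt{\gamma_w/y}\,\|u\|$, and the product of these factors is bounded. So there is a resonance within $Ch^{-n^\sharp-1}(\sqrt{\gamma_w\eta}+e^{-B/h})$ of $w$. This improves [St2, Theorem 1(c)] for the smallest widths as well.

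*Proof of Theorem 3:* Let $\Gamma_0=\Gamma(z_0)$, and let $S_0$ be the list of points of the given spectrum with $|z-z_0|\le\Gamma_0/2$. Call a point $w$ of the other spectrum *close* if $t(z,w)\ge1/N$ for some $z\in S_0$. By (5), with $N$ in place of $K$, a close point satisfies $|w-z_0|+\Gamma(w)\le CN^2\Gamma_0$. So it lies in (3). Its partner in Theorem 1 is within $C(K^2+1)N^2\Gamma_0=o(h^{-4n^\sharp})\Gamma_0$ of $z_0$. Hence there are at most $m$ close points.

Let $0<\theta\le1$, and join $z\in S_0$ to $w$ if $|z-w|\le\theta\Gamma_0$. Pairs which are not joined satisfy $t(z,w)\le C/\theta$. If a part $S$ of $S_0$ had fewer than $|S|$ neighbors, then Proposition 1 and (19) would give
$$1/\varepsilon\le Y\le C_m\theta^{-2m-1},$$
since the points which are not close contribute at most $(1+4/N)^N$ to the last product in (19). This is false for $\theta=C\varepsilon^{1/(2m+1)}$ with $C$ large. Hall's theorem completes the proof. $\square$

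## 7 Proof of Theorem 4

The exterior of the black box consists of two half-lines. We close the left one by a Dirichlet condition, which creates no resonances. On the right one we use a coordinate $x>0$ such that the black box ends at $x=1/2$ and $W=0$ for $x<1$. We write $\zeta=\lambda^2$.

### 7.1 The reflection coefficient

Consider the solution of $(-h^2\partial_x^2-\mathrm iW-\lambda^2)u=0$ which is square integrable, or which satisfies the Dirichlet condition at the far end. For $x<1$ it is a multiple of $e^{\mathrm i\lambda x/h}+r(\lambda)e^{-\mathrm i\lambda x/h}$. Let $\mathbb D=\{|\lambda-1|\le h^8\}$.

**Lemma 7** *The function $r$ is holomorphic near $\mathbb D$, and $r=r(1)+O(h^3)$ there. Moreover, $1-|r(1)|\ge ch$.*

*Proof:* Extend $W$ evenly, and let $\psi\in C_0^\infty(-1,1)$ equal $1$ near $0$. Let $v$ be the odd function equal to $(-h^2\partial_x^2-\lambda^2)\psi$ for $x>0$. Then $u=\psi-\mathcal R_Q^0(\lambda^2)v$ is the solution with $u(0)=1$. On $(0,1)$, write $u=\alpha e^{\mathrm i\lambda x/h}+\beta e^{-\mathrm i\lambda x/h}$. By Lemma 3, $\alpha$ and $\beta$ are holomorphic and $O(h^{-2})$ for $|\lambda-1|\le ch^2$. Their derivatives are therefore $O(h^{-4})$ near $\mathbb D$.

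At $\lambda=1$ we have $\alpha+\beta=1$ and $h(|\alpha|^2-|\beta|^2)=\|\omega u\|^2$. Thus $|\beta|\le|\alpha|$ and $|\alpha|\ge1/2$, which proves the first claim. Integrating $(-h^2\partial_x^2-1)\chi u=D_+u$ against $e^{-\mathrm ix/h}$ over $x>0$, we get $2h|\alpha|\le C\|\omega u\|$. This proves the second. $\square$

### 7.2 Black boxes with prescribed resonances

Write $F^\star(\lambda)=\overline{F(-\bar\lambda)}$. Let $\Theta=\Theta^\star$ be a non-constant Blaschke product for the lower half-plane, of degree $O(h^{-n^\sharp})$. The rational function $(1-\Theta)/(1+\Theta)$ has positive real part in that half-plane and is imaginary on the real axis. Its partial fraction expansion, with the symmetry, gives
$$\mathrm i\lambda\frac{1-\Theta}{1+\Theta}=\alpha-\beta\lambda^2-\sum_{j=1}^J\frac{c_j\lambda^2}{\lambda_j^2-\lambda^2},$$
with $\alpha,\beta\ge0$, $c_j>0$, and distinct $\lambda_j>0$.

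Let $P\ge0$ be the operator associated with the quadratic form and the squared norm
$$\int_0^\infty|hu'|^2+h\alpha|u(0)|^2+h\sum c_j|y_j-u(0)|^2,\qquad \int_0^\infty|u|^2+h\beta|u(0)|^2+h\sum c_j\lambda_j^{-2}|y_j|^2 .$$
On a subspace of codimension $J+1$ the form reduces to the Dirichlet one. So $P$ satisfies the assumptions of section 3 with exponent $n^\sharp$. It has no positive eigenvalues, because the $\lambda_j$ are distinct.

Eliminating the $y_j$ from the eigenvalue equation shows that $hu'(0)/u(0)$ equals the right-hand side of the expansion above. So the formal eigenfunctions are multiples of $u_\lambda=e^{\mathrm i\lambda x/h}+\Theta(\lambda)e^{-\mathrm i\lambda x/h}$. We need two consequences.

- For $\operatorname{Im}\lambda<0<\operatorname{Re}\lambda$, the continued resolvent differs from the $L^2$ resolvent by a holomorphic multiple of $\Theta^{-1}u_\lambda\otimes u_\lambda$. Hence resonances occur only at squares of zeros of $\Theta$, with multiplicity at most the order of the zero.
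- If $\Theta-r$ vanishes to order $m$ at $\lambda_*$, then $\lambda_*^2$ is an eigenvalue of $Q$ of multiplicity at least $m$. A Jordan chain is obtained by gluing $u_\lambda$ to the solution of section 7.1 and differentiating in $\lambda^2$.

### 7.3 An interpolation problem

Put
$$g=h^M,\qquad k=\lfloor h^{-n^\sharp}\rfloor,\qquad \kappa=r(1-\mathrm ig),\qquad \ell=\operatorname{arccosh}(1/|\kappa|).$$
By Lemma 7, $1-|\kappa|\ge ch$ and $\ell\ge c\sqrt h$.

**Proposition 2** *Assume that $\ell\le k/4$. There is a black box for which Theorem 1 fails with $K=ck/\ell$. There is another for which Theorem 2 fails with $K^2=ck/\log(1/|\kappa|)$, and for which the eigenvalue $(1-\mathrm ig)^2$ of $Q$ is at distance at least $g$ from all resonances.*

*Proof:* We treat two choices of parameters together:

(i) $m=k$, $q=k/(2\ell)$, $\lambda_*=1-\mathrm igq$;

(ii) $m=1$, $q=k/\log(1/|\kappa|)$, $\lambda_*=1-\mathrm ig$.

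In both cases $2\le q\le Ch^{-n^\sharp-1}$, $k|\operatorname{Im}\lambda_*|\le h^{11}$, and $\lambda_*^2$ lies in (3).

Write $b_\mu(\lambda)=(\lambda-\mu)/(\lambda-\bar\mu)$ and $b=b_{\lambda_*}$. For $0<s\le g/q$, set $\Pi_s=(b_{1-\mathrm is}b_{1-\mathrm is}^\star)^k$, and let $\Pi_0=1$. Let $\mathcal N(s)$ be the least norm of a bounded holomorphic function $F$ on the lower half-plane such that both $F$ and $F^\star$ agree with $r/\Pi_s$ to order $m$ at $\lambda_*$. These are $2m$ interpolation conditions, and $\mathcal N$ is continuous on $[0,g/q]$.

By the classical theorem on finite interpolation problems [Sa], the minimizer is unique, and it is a constant multiple of a Blaschke product of degree at most $2m-1$. By uniqueness, $F=F^\star$.

*We have $\mathcal N(0)<1$.* Let
$$\psi=\frac{h^3}{h^3+\mathrm i(\lambda-1)}\,(b^\star)^m .$$
Then $|\psi|+|\psi^\star|\le1+h^3$ in the lower half-plane, and $r/\psi=\kappa+O(h^3)$ on $\mathbb D$. Let $p=\sum_{j<m}p_jb^j$ be the Taylor polynomial of $r/\psi$ in the variable $b$. For $1\le j<m$,
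$$p_j=\frac1{2\pi\mathrm i}\oint_{\partial\mathbb D}\frac r\psi\,b^{-j-1}\,db=O\big(h^{-8}|\operatorname{Im}\lambda_*|\big),$$
because the integrand has no pole at $\bar\lambda_*$ and $|b|^{-j}\le C$ on $\partial\mathbb D$. Thus $F=\psi p+(\psi p)^\star$ solves the problem for $s=0$, and its norm is at most $|\kappa|+O(h^3)<1$.

*We have $\mathcal N(g/q)>1$.* Suppose not, and let $\Theta=\Pi_{g/q}F$ with $|F|\le1$. At the point $\lambda_0=1-\mathrm ig$,
$$|\Theta(\lambda_0)|\le\Big(\frac{q-1}{q+1}\Big)^k\le e^{-2k/q}.$$
In case (ii) this reads $|\kappa|\le|\kappa|^2$, which is false.

In case (i), consider $\Phi=(\Theta-r)/(1-\bar\kappa\Theta)$ on the lower half of $\mathbb D$. It vanishes to order $k$ at $\lambda_*$, and $|\Phi|\le1+O(h^2)$ by Lemma 7. On the boundary of the half-disk, $|b|^{-k}\le1+O(h^3)$. The maximum principle for $\Phi/b^k$ gives
$$|\Phi(\lambda_0)|\le(1+O(h^2))e^{-4\ell}\le e^{-2\ell}.$$
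So $\Theta(\lambda_0)$ is within pseudohyperbolic distance $e^{-2\ell}$ of both $0$ and $\kappa$. This implies $|\kappa|\le1/\cosh(2\ell)$, contrary to the definition of $\ell$.

It follows that $\mathcal N(s)=1$ for some $0<s<g/q$. Apply section 7.2 to $\Theta=\Pi_sF$, where $F$ is the minimizer. Then $w=\lambda_*^2$ is an eigenvalue of $Q$ of multiplicity at least $m$. By symmetry, $F$ has at most $m-1$ zeros with $\operatorname{Re}\lambda>0$. So the resonances other than $z=(1-\mathrm is)^2$ have total multiplicity at most $m-1$.

In case (i), any pairing as in Theorem 1 must therefore pair some copy of $w$ with $z$. In case (ii), $z$ is the only possible resonance. Since $\Gamma(z)\le3g/q$, we have $t(z,w)^{-1}\ge cq$ in case (i). In case (ii), $t(z,w)^{-2}\ge cq$ and $|z-w|\ge g$. $\square$

### 7.4 Construction of $W$

Let $r(x)$ be the reflection coefficient of the part of $W$ to the right of $x$. Variation of constants gives
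$$
2\lambda h\,\partial_xr=W\big(e^{\mathrm i\lambda x/h}+re^{-\mathrm i\lambda x/h}\big)^2 ,\tag{26}
$$
and $|r|\le1$ for real $\lambda$.

Start with a real regular potential supported in $x\ge3$. At step $j$, choose $h=h_j$ very small and add a term supported close to $x_j=1+1/j$, to the left of all previous terms. The $L^1$ norm of this term will tend to $0$ with $h_j$. So by (26), we can arrange that the later steps preserve the bounds obtained at step $j$, up to a factor $2$.

*Proof of (b):* Take $\lambda=1-\mathrm ih^M$ and $\epsilon=h^{\nu(h)}$. Fix $0\le\varphi\in C_0^\infty$ with $\int\varphi=1$ and $c_0=\frac15|\int\varphi(t)e^{2\mathrm it}dt|>0$. If $|r|\ge c_0\epsilon$ already, add nothing. Otherwise add $\epsilon\varphi((x-x_j)/h)$. By (26), this changes $r$ by a quantity of modulus $(\frac52+o(1))c_0\epsilon$. In either case we end with $|r|\ge c_0\epsilon$.

Since $\epsilon=O(h^\infty)$, the sum $W$ is smooth. Along the sequence $h_j$,
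$$\log(1/|\kappa|)\le\ell\le C\nu(h)\log(1/h),$$
and Proposition 2 proves (b).

*Proof of (a):* Take $\lambda=1$ and $\epsilon=h\log^2(1/h)$. We add a Bragg mirror,
$$\epsilon^2+2\mathrm i\epsilon\cos(2x/h+\theta),$$
on an interval consisting of $\lceil\epsilon^{-1}\log(1/\epsilon)\rceil$ periods $\pi h$. This term is compatible with (1), and the length of the interval tends to $0$. Choose $\theta$ so that $s=\mathrm ie^{\mathrm i\theta}r$ lies in $[0,1]$ at the right endpoint.

By (26), moving one period to the left replaces $s$ by
$$s+\tfrac\pi2\epsilon(1-s^2)+O(\epsilon^2).$$
If $|1-s|\le1$, the new value of $|1-s|$ is at most $(1-\epsilon)|1-s|+C\epsilon^2$, which is again at most $1$. At the left endpoint we thus have $|1-s|\le C\epsilon$.

By Lemma 7, $1-|\kappa|\le Ch\log^2(1/h)$ along the sequence $h_j$. Hence $\ell\le C\sqrt h\log(1/h)$ and $\log(1/|\kappa|)\le Ch\log^2(1/h)$. Proposition 2 proves (a). $\square$
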